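\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Persistence without densities and without monotonicity]
{Persistence of autoregressive sequences without densities and without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the exit time $T$ from a polyhedron for a contracting autoregressive sequence of any order and dimension, with coefficients of any sign. The innovations have finite moments of all orders and are otherwise arbitrary; they may be discrete or singular. We prove that $\PP_x(T>n)\sim c_nn^k\lambda^n$ with a positive periodic sequence $(c_n)$, as for a finite Markov chain, whenever the upper exponential rate $\lambda$ exceeds the rate $\kappa$ of the largest atom formed by almost surviving trajectories. For atomless scalar innovations $\kappa=0$. For a half-line and innovations whose support contains the integers, the decay is purely exponential and the conditioned chain converges to a quasistationary distribution. The threshold is sharp: for $\lambda=\kappa$ even the persistence exponent may fail to exist. The main tool is a Littlewood--Offord inequality relative to the survival event, which needs no arithmetic assumptions.
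\end{abstract}
\maketitle

\section{Introduction and setting}
If a Markov chain with finitely many states is killed on leaving a set, then its survival probability either vanishes eventually or is asymptotic to $c_nn^k\lambda^n$ with a periodic sequence $(c_n)$. On a continuous state space, statements of this precision are usually derived from a smoothing property of the transition kernel, often with the help of monotonicity. Our purpose is to show that autoregressive sequences need neither.

Let $\xi_1,\xi_2,\dots$ be independent copies of a real random variable, and let
\begin{equation}\label{ARp}
X_n=a_1X_{n-1}+\dots+a_pX_{n-p}+\xi_n,\qquad n\ge1.
\end{equation}
We always assume that $a_p\neq0$ and that all zeros of $\chi(z)=z^p-a_1z^{p-1}-\dots-a_p$ lie in the open unit disc. For an interval $I$ we are interested in
$T=\min\{n\ge1:X_n\notin I\}$. The classical persistence problem corresponds to $I=(0,\infty)$.

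More generally, we consider the chain
\begin{equation}\label{VAR}
Z_n=AZ_{n-1}+\xi_n,\qquad T=\min\{n\ge1:Z_n\notin G\},
\end{equation}
in $\RR^d$. Here $A$ is an invertible matrix with spectral radius less than one, the $\xi_n$ are independent and identically distributed vectors, and $G$ is a non-empty intersection of finitely many half-spaces $\{\ell>b\}$ or $\{\ell\ge b\}$. To obtain \eqref{ARp} one takes $Z_n=(X_n,\dots,X_{n-p+1})$, the companion matrix $A$ of $\chi$, the innovations $\xi_ne_1$ and $G=\{z:z_1\in I\}$. We write $\PP_x$ when $Z_0=x$, and we put
$$
\lambda(x):=\limsup_{n\to\infty}\PP_x(T>n)^{1/n}.
$$
Our only standing assumption on the innovations is
\begin{equation}\label{mom}
\EE|\xi_1|^t<\infty\quad\text{for all }t>0.
\end{equation}

Our starting point is the work of Hinrichs, Kolb and Wachtel \cite{HKW} on the case $p=1$, $a_1\in(0,1)$, $I=(0,\infty)$. They proved purely exponential decay for innovations with a positive density, and showed that it may fail if $\xi_1^+$ does not have all moments. They also pointed out that their methods depend on absolute continuity and on stochastic monotonicity, and posed the case of discrete innovations as a challenging problem. Vysotsky and Wachtel \cite{VW} solved it for $p=1$, $\xi_1=\pm1$ and $0<a_1\le2/3$. In this range the killed chain is essentially deterministic in reversed time, which leads to explicit formulae. For higher orders, Aurzada, Mukherjee and Zeitouni \cite{AMZ} obtained logarithmic asymptotics for innovations with densities under sign or size conditions on the coefficients, and Dembo, Ding and Yan \cite{DDY} studied Gaussian innovations. Donnart and Simon \cite{DS} found exact identities for $p=1$ and atomless innovations. The general criteria of Champagnat and Villemonais \cite{CV} require a Doeblin condition, which singular innovations need not satisfy. The Wasserstein criteria of \cite{CSV} allow discrete innovations, but they require soft, Lipschitz killing.

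The difficulty can be described as follows. Two copies of \eqref{VAR} driven by the same innovations approach each other exponentially fast. Their fates can separate at time $n$ only if $Z_n$ is exponentially close to $\partial G$. This event has an exponentially small probability, but so has survival. One must show that it remains exponentially unlikely \emph{among the surviving trajectories}. In the theory of piecewise expanding maps the analogous property, that the boundary has less than full pressure, is a standard hypothesis, see \cite{BPS,BC}. We prove it, for every position of the boundary, as soon as exact coincidences of trajectories do not account for the whole survival rate.

The obstacle in doing so is that different words of innovations may lead to points which are distinct but superexponentially close, see \cite{Baker,BK}. The same obstacle lies behind the exact overlaps conjecture for self-similar measures. That conjecture was proved by Hochman \cite{Hochman} under a separation condition, and recently in full in \cite{OA,KK}. These results concern the dimension of unconditioned sums, and we do not use them. The exponential bound which we need is derived from an elementary statement on sumsets.

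In Section~\ref{s:results} we define the threshold $\kappa$ and state the results. Section~\ref{s:LO} contains the concentration inequality. In Section~\ref{s:boundary} we deduce from it the boundary estimate and a Harnack inequality. In Section~\ref{s:qc} we construct a Banach space on which the killed transition operator is quasicompact, and complete the proofs. Section~\ref{s:sharp} shows that the threshold is sharp, and Section~\ref{s:dis} comments on the scope of the method.

\section{Exact asymptotics for persistence probabilities}\label{s:results}
Let $q$ be the least positive integer such that no quotient of two distinct eigenvalues of $A^q$ is a root of unity. For generic matrices, and always for $d=1$, one has $q=1$. For each of the linear forms $\ell$ which define $G$ put
$$
\mathcal N_\ell:=\{v\in\RR^d:\ \ell(A^{qt}v)=0\text{ for all }t\ge0\}.
$$
The sum $\Delta_n:=\sum_{t=1}^n\min\{1,\dist(Z_t,G)\}$ measures how far a trajectory is from surviving. Define
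\begin{equation}\label{kappa}
\kappa:=\max_\ell\ \lim_{\eta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{y\in\RR^d}
\PP_0\bigl(Z_n\in y+\mathcal N_\ell,\ \Delta_n\le\eta n\bigr)^{1/n}.
\end{equation}
For the sequence \eqref{ARp} with $q=1$ we have $\mathcal N_\ell=\{0\}$, because $a_p\ne0$. Then $\kappa$ is the exponential rate of the largest atom of $Z_n$ formed by almost surviving trajectories. In all cases $\mathcal N_\ell\subset\ker\ell$, and therefore
\begin{equation}\label{kappa.up}
\kappa\le\max_\ell\ \limsup_{n\to\infty}\ \sup_{y\in\RR}\PP_0\bigl(\ell(Z_n)=y\bigr)^{1/n}.
\end{equation}

\begin{theorem}\label{thm.main}
Consider the chain \eqref{VAR} and assume \eqref{mom}. Let $x\in\RR^d$ be such that $\lambda:=\lambda(x)>\kappa$. Then there exist an integer $k\ge0$ and a periodic sequence of positive numbers $c_n$ such that
\begin{equation}\label{main.1}
\PP_x(T>n)=c_n\,n^k\lambda^n\bigl(1+O(1/n)\bigr).
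\end{equation}
Moreover, there exist a finite subset $\Omega$ of the unit circle, polynomials $p_\omega$ and $\varepsilon>0$ such that
\begin{equation}\label{main.2}
\lambda^{-n}\,\PP_x(T>n)=\sum_{\omega\in\Omega}p_\omega(n)\omega^n+O(e^{-\varepsilon n}).
\end{equation}
The laws $\PP_x(Z_n\in\cdot\mid T>n)$ converge weakly along every residue class modulo some fixed integer.
\end{theorem}

No irreducibility is assumed, and no set of coefficients, barriers or starting points is excluded. The existence of $\lim_n\PP_x(T>n)^{1/n}$ is part of the assertion. In the following two cases the condition $\lambda>\kappa$ becomes a simple dichotomy.

\begin{corollary}\label{cor.cont}
Consider \eqref{ARp} with atomless innovations satisfying \eqref{mom}. For every interval $I$ and every $x$, either $\PP_x(T>n)$ decays superexponentially or \eqref{main.1} holds.
\end{corollary}

\begin{corollary}\label{cor.Rad}
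Consider \eqref{ARp} with $\PP(\xi_1=\pm1)=1/2$. Assume that $q=1$ and that some $a_j$ is not an algebraic integer. (The latter holds if all coefficients are rational, and also if one of them is transcendental.) For every interval $I$ and every $x$, either the number of surviving sign sequences of length $n$ is at most $e^{o(n)}$ or \eqref{main.1} holds.
\end{corollary}

\begin{proof}[Proof of the corollaries]
In the first case $X_n$ has no atoms, so $\kappa=0$ by \eqref{kappa.up}. In the second case suppose that two sign sequences lead to the same $Z_n$. Since $e_1$ is a cyclic vector for $A$, the polynomial $\chi$ then divides a non-zero polynomial with coefficients in $\{0,\pm1\}$. Hence its zeros and its coefficients are algebraic integers, which is excluded. So $\kappa\le1/2$. For rational coefficients note that $0<|a_p|<1$.
\end{proof}

The same argument gives $\kappa\le\max_j\PP(\xi_1=j)$ if $\xi_1$ is integer-valued, $q=1$ and some coefficient is transcendental.

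\begin{remark}
The factors $n^k$ and $c_n$ do occur, even when there is a density. Let $X_n=-X_{n-1}/2+\xi_n$ and $I=(0,\infty)$, and let $\xi_1$ lie in $[2,3]$ or in $[20,21]$, with probability $1/2$ each. From $x=1$ the chain survives if and only if no small innovation follows a large one. Hence $\PP_1(T>n)=(n+1)2^{-n}$. With the probabilities $2/3$ and $1/3$, the sequence $X_n=-X_{n-2}/2+\xi_n$ started at $(1,20)$ has $c_n$ of period two.
\hfill$\diamond$
\end{remark}

If the support of the innovations is large enough, both factors disappear.

\begin{theorem}\label{thm.pure}
Consider \eqref{ARp} with $I=(r,\infty)$ or $I=[r,\infty)$. Assume \eqref{mom}, and assume that the support of $\xi_1$ contains $\ZZ$. Suppose that $\lambda(x)>\kappa$ for some $x\in I^p$; this is automatic if $\xi_1$ has no atoms. Then there exist $\lambda\in(0,1)$, $\varepsilon>0$, a function $V$ and a probability measure $\nu$ on $I^p$ such that, for every bounded Lipschitz function $f$,
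\begin{equation}\label{pure}
\lambda^{-n}\,\EE_x[f(Z_n);T>n]=V(x)\int f\,d\nu+O(e^{-\varepsilon n})
\end{equation}
uniformly for $x$ in bounded subsets of $I^p$. The function $V$ is bounded away from zero on bounded sets and satisfies $\EE_x[V(Z_1);T>1]=\lambda V(x)$. The measure $\nu$ is quasistationary, that is, $\PP_\nu(Z_1\in\cdot\,,T>1)=\lambda\nu$.
\end{theorem}

In particular, the purely exponential decay found in \cite{HKW} holds for every order, for all signs of the coefficients, and for every atomless law with support $\RR$ satisfying \eqref{mom}, however singular.

From now on we fix a Euclidean norm on $\RR^d$ and $\rho\in(0,1)$ with $|Az|\le\rho|z|$. This choice does not affect $\kappa$. The letter $C$ denotes constants which may change from line to line.

\section{Concentration relative to survival: approach via sumsets}\label{s:LO}
For a word $w=(w_1,\dots,w_n)\in(\RR^d)^n$ put $S(w):=\sum_jA^{n-j}w_j$. Let $\Delta(w)$ be the value of $\Delta_n$ on the trajectory which starts at zero and has innovations $w$. For a set $W$ of words of length $n$ we write $\PP(W)$ for $\PP((\xi_1,\dots,\xi_n)\in W)$.

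Throughout this section we fix one of the forms $\ell$ and a number $\lambda\in(\kappa,1]$, and we put $B:=A^q$ and $\mu:=\lambda^q$. The aim of the section is the following estimate.

\begin{proposition}\label{prop.LO}
There exist positive constants $c$, $K$ and $m_0$ with the following property. Let $m\ge m_0$, and let $W$ be a closed set of words of length $qm$ such that
$$
\PP(W)\le\mu^me^{cm}\qquad\text{and}\qquad\Delta(w)\le cm\ \text{ for all }w\in W.
$$
Put $n=mN$, cut $(\xi_1,\dots,\xi_{qn})$ into $N$ blocks of length $qm$, and let $\mathcal W$ be the event that at most $cN$ of these blocks lie outside $W$. Then, for all sufficiently large $N$, all $y\in\RR$ and all $u\in\{1,\dots,m\}$,
\begin{equation}\label{LO}
\PP\Bigl(\mathcal W,\ \bigl|\ell\bigl(B^uS(\xi_1,\dots,\xi_{qn})\bigr)-y\bigr|\le e^{-Kn}\Bigr)\le\mu^ne^{-cn}.
\end{equation}
\end{proposition}

It is essential that $c$ and $K$ depend neither on $m$ nor on $W$. How large $N$ has to be may depend on both.

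\subsection{Trees in sets with small sumsets}
We work in a fixed Euclidean space. A \emph{tree of height $0$} is a one-point set. A \emph{tree of height $s+1$} is a union $F=F_0\cup F_1$ of two disjoint trees of height $s$, its children, such that $\diam F_i\le\frac14\dist(F_0,F_1)$ for $i=0,1$. Then
\begin{equation}\label{tree}
\diam F_i\le\tfrac14\diam F,\qquad \dist(F_0,F_1)\ge\tfrac23\diam F.
\end{equation}
The \emph{nodes} of $F$ are $F$ and all its descendants. For a finite set $X$ let $s(X)$ be the largest height of a tree contained in $X$. Let $E_k(X)$ be the number of solutions in $X$ of
\begin{equation}\label{relation}
x_1+\dots+x_k=x_{k+1}+\dots+x_{2k}.
\end{equation}
The quantity $s(X)$ is a variant of Bateman's splitting number \cite{Bateman}. The next lemma is a form of the Littlewood--Paley inequality for lacunary sets of finite order \cite{SS}. The counting argument is the one used by Chang \cite{Chang}; see also \cite{PZ} for the use of trees in sumset estimates.

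\begin{lemma}\label{lem.energy}
For every $k\ge1$ there exists $C_k$ such that $E_k(X)^{1/k}\le C_k^{s(X)}\,\#X$ for all finite non-empty sets $X$.
\end{lemma}
\begin{proof}
We use induction on $s=s(X)$. If $s=0$ then $X$ is a single point. Let $s\ge1$, and let $F\subset X$ be a tree of height $s$ with the least possible diameter $\delta$. We may assume that $0\in F$. Put
$$
X_0=\{x\in X:|x|\le8\delta\},\qquad X_j=\{x\in X:2^{j+2}\delta<|x|\le2^{j+3}\delta\},\quad j\ge1.
$$
Cut every $X_j$, $j\ge0$, into a bounded number of pieces of diameter at most $2^{j-1}\delta$. No piece contains a tree of height $s$. For $j=0$ this follows from the minimality of $\delta$. For $j\ge1$ such a tree would be at distance at least $2^{j+1}\delta$ from $F$, and the two together would form a tree of height $s+1$.

Fix $J$ with $2^{J-1}\ge2k$. We group the pieces into $C'$ families, where $C'$ depends only on $k$ and the dimension. Each piece of $X_0$ is a family by itself, and in each other family the indices $j$ are distinct and congruent modulo $J$. If all terms of \eqref{relation} come from one family, then by the triangle inequality the largest index occurs at least twice.

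The group generated by $X$ is a free abelian group of finite rank. To $Y\subset X$ associate the sum $f_Y$ of the corresponding characters of the dual torus, so that $E_k(Y)=\|f_Y\|_{2k}^{2k}$. Let $Y$ be the union of the pieces $Y_j$ of one family. Choosing two terms which lie in the same piece and applying H\"older's inequality, we get
$$
\|f_Y\|_{2k}^{2k}\le\binom{2k}2\sum_j\|f_{Y_j}\|_{2k}^2\,\|f_Y\|_{2k}^{2k-2}.
$$
Thus $\|f_Y\|_{2k}^2\le\binom{2k}2C_k^{s-1}\#Y$. Summing over the families with the Cauchy--Schwarz inequality, we obtain the claim with $C_k=C'\binom{2k}2$.
\end{proof}

The scales at which a tree branches may be spread over an arbitrarily long range. If the sumsets stay small under dilations, many of these scales have to lie close together.

\begin{lemma}\label{lem.window}
Let $\Theta$ be a linear similarity with ratio $r\in(0,1)$, and let $h,b>0$. There exists $h'>0$ such that the following holds for all large $m$. If $\#X\ge e^{hm}$ and
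\begin{equation}\label{sumset}
\#\bigl(\Theta^{t_1}X+\dots+\Theta^{t_k}X\bigr)\le(k+1)^{bm}\quad\text{for all }k\ge1,\ 0\le t_i<m,
\end{equation}
then $X$ contains at least $e^{h'm}$ points whose mutual distances differ from each other by a factor of at most $2r^{-m}$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{sumset}, $(\#X)^{2k}\le(k+1)^{bm}E_k(X)$. Lemma~\ref{lem.energy} then gives $e^{hm}\le(k+1)^{bm/k}C_k^{s(X)}$. Taking $k$ large, we see that $X$ contains a tree $F$ of height at least $c_0m$, where $c_0>0$ does not depend on $m$ and $X$.

We now choose a new $k\ge2$, to be fixed below. Let $j_0$ be the least integer with $R:=r^{j_0}\le1/(2k)$, and put $m'=\lfloor m/j_0\rfloor$. A node has \emph{level} $l\in\ZZ$ if its diameter lies in $(R^{l+1},R^l]$. Descend from $F$ to a point, choosing children by fair coins. Let $\pi(l)$ be the probability that this path has a node of level $l$. By \eqref{tree} a path has at most $C\log k$ nodes on each level, with $C=C(r)$. Hence
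\begin{equation}\label{window.1}
\sum_l\pi(l)\ge\frac{c_0m}{C\log k}.
\end{equation}

Fix $u_1,\dots,u_k\in\{0,\dots,m'-1\}$ and run independent paths in the trees $\Theta^{j_0u_i}F$. Let $F^i_l$ be the first node on the $i$-th path with diameter at most $R^l$, and put $\Sigma_l=F^1_l+\dots+F^k_l$. These sets decrease in $l$.

Condition on $F^1_l,\dots,F^k_l$, and suppose that $F_l^i$ has level $l$. Condition also on all paths but the $i$-th, and put $Y=\sum_{i'\ne i}F^{i'}_{l+2}$. Then $\diam Y\le kR^{l+2}\le R^{l+1}/2$. By \eqref{tree}, the sums of $Y$ with the two children of $F_l^i$ are disjoint subsets of $\Sigma_l$. A fair coin decides which of them contains $\Sigma_{l+2}$. So the conditional mean of $\log_2\#\Sigma_{l+2}$ is at most $\log_2\#\Sigma_l-1$. Therefore
$$
\EE\log_2\#\Sigma_l-\EE\log_2\#\Sigma_{l+2}\ge1-\prod_{i=1}^k\bigl(1-\pi(l-u_i)\bigr).
$$
We sum over $l$, use \eqref{sumset}, and average over $u_1,\dots,u_k$. With $\bar\pi(l)=\frac1{m'}\sum_{u=0}^{m'-1}\pi(l-u)$ this gives
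$$
\sum_l\bigl(1-(1-\bar\pi(l))^k\bigr)\le2bm\log_2(k+1).
$$
If $\bar\pi\le1/k$ everywhere, the left hand side is at least $\frac k2\sum_l\pi(l)$. We fix $k$, independently of $m$, so large that this contradicts \eqref{window.1}. Then $\bar\pi(l)>1/k$ for some $l$.

Consequently there is a node of $F$ of diameter at most $R^{l-m'+1}$ from which the path needs, on average, more than $m'/k$ steps to reach a node of diameter at most $R^{l+1}$. This average is the binary entropy of the node reached. So at least $2^{m'/k}$ nodes can be reached. Pick one point in each of them. By \eqref{tree} the mutual distances of these points lie in $[\frac23R^{l+1},R^{l-m'+1}]$, and $R^{-m'}\le r^{-m}$.
\end{proof}

\subsection{Separation of scales}
Put $H:=\RR^d/\mathcal N_\ell$. Both $B$ and $\ell$ are well defined on $H$. By the Jordan decomposition,
\begin{equation}\label{jordan}
\ell(B^tv)=\sum_\alpha\sum_{j=0}^{d-1}t^j\alpha^tL_{\alpha,j}(v),\qquad v\in H,\ t\ge0,
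\end{equation}
where $\alpha$ runs over the eigenvalues of $A^q$ and the $L_{\alpha,j}$ are complex-valued linear forms. List the distinct pairs $(|\alpha|,j)$ in decreasing lexicographic order as $(r_1,j_1),\dots,(r_s,j_s)$. Define
$$
g_i(t):=t^{j_i}r_i^t,\qquad L_i:=(L_{\alpha,j_i})_{|\alpha|=r_i},\qquad H_0:=H,\qquad H_i:=H_{i-1}\cap\ker L_i .
$$
Then $H_s=\{0\}$. Replacing $t$ by $t+1$ in \eqref{jordan} gives $L_{\alpha,j}(Bv)=\alpha\sum_{j'\ge j}\binom{j'}jL_{\alpha,j'}(v)$. Hence every $H_i$ is $B$-invariant, and
\begin{equation}\label{similar}
L_iB=\Theta_iL_i\quad\text{on }H_{i-1},
\end{equation}
where $\Theta_i=\operatorname{diag}(\alpha:|\alpha|=r_i)$ is a similarity with ratio $r_i$. We put $K:=2+\log(1/r_s)$, and we note that
\begin{equation}\label{g.decay}
g_i(t+1)\le\sqrt{r_1}\,g_i(t)\quad\text{for all large }t.
\end{equation}

\begin{lemma}\label{lem.osc}
There exist $C_1\ge1$ and $\vartheta>0$ such that, for all $v\in H_{i-1}\setminus H_i$ and $\tau\in(0,1)$, the inequalities
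\begin{equation}\label{osc}
\tau\,g_i(t)|L_iv|\le|\ell(B^tv)|\le C_1\,g_i(t)|L_iv|
\end{equation}
fail only on a set of $t$ whose upper density, along any arithmetic progression, is at most $C_1\tau^\vartheta$.
\end{lemma}
\begin{proof}
By \eqref{jordan},
$$
\ell(B^tv)/g_i(t)=\sum_{|\alpha|=r_i}L_{\alpha,j_i}(v)(\alpha/r_i)^t+o(1).
$$
This gives the upper bound for all large $t$. Consider the closed group generated by the point $(\alpha/r_i)_{|\alpha|=r_i}$, and let $\mathbb T$ be its identity component. By the choice of $q$, the coordinates are distinct characters of the torus $\mathbb T$. If $\mathbb T$ is trivial, the sum therefore has only one term, and the claim is clear.

Otherwise choose a circle in $\mathbb T$ on which these characters are still distinct. On each coset of this circle the sum is a trigonometric polynomial in one variable, of bounded degree, whose coefficient vector has norm $|L_iv|$. Factorising it, we see that its modulus is at most $2\tau|L_iv|$ on a set of measure at most $C_1\tau^\vartheta$. Along an arithmetic progression the powers of our point equidistribute in a finite union of cosets of $\mathbb T$. The lower bound follows.
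\end{proof}

Below we use several times that a sum of independent terms determines these terms if their differences live on well separated scales. We first treat blocks built from finitely many values. For a finite set $\mathcal A\subset H$ put
$$
\mathcal Y_m:=\Bigl\{\sum_{j=0}^{m-1}B^jv_j:\ v_j\in\mathcal A\cup\{0\}\Bigr\}.
$$
A sum of $k$ shifted elements of $\mathcal Y_m$ is determined by the multiplicities of the vectors $B^jv$, $v\in\mathcal A$. Thus
\begin{equation}\label{count}
\#\bigl(B^{t_1}\mathcal Y_m+\dots+B^{t_k}\mathcal Y_m\bigr)\le(k+1)^{2m\#\mathcal A},\qquad0\le t_1,\dots,t_k<m.
\end{equation}

\begin{lemma}\label{lem.cluster}
For every finite $\mathcal A$ and every $h>0$ there exists $c_1>0$ such that, for every large $m$, there is a family of non-empty subsets of $\mathcal Y_m$, called clusters, with the following properties.
\begin{itemize}
\item[a)] Every subset of $\mathcal Y_m$ with at least $e^{hm}$ points contains a cluster.
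\item[b)] Let $N$ be sufficiently large and let $J\subset\{0,\dots,N-1\}$ have at least $N/4$ elements. Let $Y_j$, $j\in J$, be independent, each uniformly distributed on some cluster. Then, for all $y\in\RR$ and $1\le u\le m$,
$$
\PP\Bigl(\Bigl|\sum_{j\in J}\ell(B^{u+jm}Y_j)-y\Bigr|\le e^{-KmN}\Bigr)\le e^{-c_1mN}.
$$
\end{itemize}
\end{lemma}
\begin{proof}
Let $h'>0$. Call $F\subset\mathcal Y_m$ a cluster of type $(i,l)$, where $1\le i\le s$ and $l\in\ZZ$, if $\#F\ge e^{h'm}$ and every difference $v$ of two distinct points of $F$ satisfies
\begin{equation}\label{cluster}
v\in H_{i-1},\qquad e^{-(l+K)m}\le|L_iv|\le e^{-lm}.
\end{equation}

Let a subset of $\mathcal Y_m$ have at least $e^{hm}$ points. Since $H_s=\{0\}$, for some $i$ it contains a set $F'$ of at least $e^{hm/s}$ points which are congruent modulo $H_{i-1}$ and have distinct images under $L_i$. Take $y_0\in F'$. By \eqref{similar} and \eqref{count}, the set $X=L_i(F'-y_0)$ satisfies \eqref{sumset} with $\Theta=\Theta_i$. Lemma~\ref{lem.window} now gives a), with $h'$ independent of $m$.

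Next we bound the number of types which occur. Let $F_1,\dots,F_k$ be clusters of types $(i,l_1),\dots,(i,l_k)$, where $l_{j+1}\ge l_j+K+1$. By \eqref{cluster} all sums $y_1+\dots+y_k$ with $y_j\in F_j$ are distinct. Hence $e^{h'k}\le(k+1)^{2\#\mathcal A}$ by \eqref{count}, and $k$ is bounded. So at most $D_0$ types occur, with $D_0$ independent of $m$.

We turn to b). At least $N/(4D_0)$ of the clusters have the same type $(i,l)$. The set $\mathcal Y_m$ has at most $(\#\mathcal A+1)^{2m}$ differences. Choose $D_1$, independently of $m$, such that $\tau=e^{-D_1m}$ satisfies
$C_1\tau^\vartheta(\#\mathcal A+1)^{2m}\le1/(16D_0)$.
Put $t_j=u+jm$. By Lemma~\ref{lem.osc}, for large $N$ we can discard at most $N/(8D_0)$ indices so that, for each remaining $j$, \eqref{osc} holds at $t_j$ for all differences in $H_{i-1}\setminus H_i$, and \eqref{g.decay} holds for $t\ge t_j$. For a remaining $j$ of type $(i,l)$, the values of $\ell(B^{t_j}\,\cdot)$ at two points of the cluster differ by an amount between
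$$
e^{-(l+K+D_1)m}g_i(t_j)\qquad\text{and}\qquad C_1e^{-lm}g_i(t_j).
$$
Choose an integer $D_2$ with $4C_1r_1^{D_2/2}\le e^{-K-D_1}$. Keep every $D_2$-th of these indices, and condition on all other $Y_j$. At each kept index the lower bound above is at least twice the sum of the upper bounds at all larger kept indices. Hence different choices of the kept $Y_j$ give sums which differ by at least $\frac12e^{-(l+K+D_1)m}r_s^{mN}$. For given $m$ only finitely many $l$ occur, so this exceeds $2e^{-KmN}$ for large $N$. Thus at most one choice is favourable, and b) holds with $c_1=h'/(8D_0D_2)$.
\end{proof}

The next lemma will take care of the continuous part of the distribution.

\begin{lemma}\label{lem.diffuse}
For every $\gamma'>0$ there exists $c_2>0$ with the following property. Let $v_t$ be independent and identically distributed in $H$, with an arbitrary law. Let $\epsilon_t\in\{0,1\}$ be fair coins, independent of each other and of $(v_t)$, and let $u\ge1$ be fixed. Then, for all large $n$, outside an event of probability at most $(\mu/2)^n$ the following holds: if at least $\gamma'n$ of the vectors $v_u,\dots,v_{u+n-1}$ are non-zero, then
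$$
\sup_y\PP\Bigl(\Bigl|\sum_{t=u}^{u+n-1}\epsilon_t\,\ell(B^tv_t)-y\Bigr|\le e^{-Kn}\ \Big|\ (v_t)\Bigr)\le e^{-c_2n}.
$$
\end{lemma}
\begin{proof}
Put $\sigma_t(v)=\lfloor-\log|\ell(B^tv)|\rfloor\le\infty$ and $\mathcal K=\ZZ\cap[0,(K-1)n]$. Let $U$ be the set of elements of $\mathcal K$ which occur among the $\sigma_t(v_t)$. Suppose that $\#U\ge\delta n$. Select at least $\delta n/2$ indices $t$ whose values $\sigma_t(v_t)\in\mathcal K$ are distinct and of the same parity. The subset sums of the corresponding terms are at least $\frac15e^{-(K-1)n}$ apart. So the conditional probability in question is at most $2^{-\delta n/2}$.

It remains to choose $\delta$. Fix a set $U_0\subset\mathcal K$ with $\#U_0<\delta n$. Call $t$ \emph{lost} for $v$ if $v\ne0$ and $\sigma_t(v)\notin\mathcal K\setminus U_0$. Fix $v\neq0$ and consider the large $t$ which satisfy \eqref{osc}. For large $n$ they have $\sigma_t(v)\in\mathcal K$. By \eqref{g.decay} each value is taken by at most $C_\tau$ of them, where $C_\tau$ does not depend on $v$. Hence at most $(C_1\tau^\vartheta+C_\tau\delta+o(1))n$ indices are lost for $v$, uniformly in $U_0$. By bounded convergence, for large $n$,
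$$
\sum_t\PP(t\text{ is lost for }v_t)\le\varepsilon n,\qquad\varepsilon:=2C_1\tau^\vartheta+C_\tau\delta.
$$
These events are independent. If $\varepsilon<\gamma'$, at least $\gamma'n$ of them occur with probability at most $(e\varepsilon/\gamma')^{\gamma'n}$. On $\{U=U_0\}$ every $t$ with $v_t\ne0$ is lost, and there are at most $2^{Kn}$ sets $U_0$. It now suffices to choose first $\tau$ and then $\delta$ so that $2^K(e\varepsilon/\gamma')^{\gamma'}\le\mu/2$. This choice does not involve the law of $v_t$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.LO}}
We regard a group of $q$ consecutive innovations as one \emph{letter} $\zeta\in(\RR^d)^q$. A block then has $m$ letters. Write $\bar S$ for $S$ modulo $\mathcal N_\ell$. If the letters are numbered backwards, the sum in \eqref{LO} equals $\sum_{t=u}^{u+n-1}\ell(B^t\bar S(\zeta_t))$. A letter $\zeta$ is \emph{diffuse} if $\bar S(\zeta)$ is not an atom of the law of $\bar S(\zeta_t)$.

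Let $c\le1/4$. Fix a set $J$ of $\lceil(1-c)N\rceil$ blocks. Let $\mathcal E$ be the event that these blocks lie in $W$ and that the sum is within $e^{-Kn}$ of $y$. Put
$$
\Pi:=(2\mu^me^{cm})^{\#J}\le2^N\mu^{(1-c)n}e^{cn}.
$$
We shall show that, for small $c$, large $m$ and large $N$,
\begin{equation}\label{goal}
\PP(\mathcal E)\le2(\mu/2)^n+\Pi\bigl(e^{-c_2n}+2^Ne^{-hn/2}+e^{-c_1n}\bigr),
\end{equation}
where $c_1,c_2,h>0$ do not depend on $c$, $m$ and $W$. There are at most $2^N=2^{n/m}$ sets $J$. So \eqref{LO} follows once $c$ is small and $m_0$ is large.

\emph{Step 1: many diffuse letters.} Let $\gamma'>0$. Partition the space of letters into countably many Borel cells of small diameter, so that no cell contains both diffuse and non-diffuse letters. Let $W'$ be the union of those products of $m$ cells which meet $W$. As $W$ is closed, $\PP(W')\le2\mu^me^{cm}$ if the cells are small enough.

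We generate $\zeta_t$ as follows. Draw its cell, then two conditionally independent letters $\zeta_t',\zeta_t''$ from this cell, and choose one of them by a fair coin. In a diffuse cell $v_t=\bar S(\zeta_t')-\bar S(\zeta_t'')$ is almost surely non-zero. The event that the blocks from $J$ lie in $W'$ depends only on the cells and has probability at most $\Pi$. Conditioning on all pairs and applying Lemma~\ref{lem.diffuse}, we get
\begin{equation}\label{step1}
\PP(\mathcal E,\text{ at least }\gamma'n\text{ letters are diffuse})\le(\mu/2)^n+\Pi e^{-c_2n}.
\end{equation}
If the law of $\bar S(\zeta_t)$ has no atoms, we take $\gamma'=1$ and are done.

\emph{Step 2: choice of constants.} Otherwise there is a bounded set $E_0$ of letters, of probability $p_0>0$, on which $\bar S$ is constant. Replacing a letter $\zeta$ of a word by a letter from $E_0$ moves the trajectory, $j$ steps later, by at most $C(1+|\zeta|)\rho^j$. So it changes $\Delta$ by at most $C_0(1+\log^+|\zeta|)$. We call $1+\log^+|\zeta|$ the \emph{weight} of $\zeta$.

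Since $\lambda>\kappa$, there are $h,\eta>0$ such that, for large $m$, a random block $w$ satisfies
\begin{equation}\label{atoms}
\sup_{v\in H}\PP\bigl(\bar S(w)=v,\ \Delta(w)\le\eta m\bigr)\le\mu^me^{-4hm}.
\end{equation}
We require $c\le\eta/2$. We fix $\gamma>0$ so small that $C_0\gamma\le\eta/2$ and, for all $m$,
\begin{equation}\label{gamma}
p_0^{-\gamma m}\sum_{j\le\gamma m}\binom mj\le e^{hm}.
\end{equation}

Let $\mathcal A$ be a finite non-empty set of atoms and let $R\ge1$. Call $\zeta$ \emph{frequent} if $\bar S(\zeta)\in\mathcal A$. Call it \emph{rare} if it is neither frequent nor a diffuse letter with $|\zeta|\le R$. By \eqref{mom} the weight has all exponential moments, and the probability of a rare letter tends to zero as $\mathcal A$ and $R$ grow. By the exponential Chebyshev inequality we can fix $\mathcal A$ and $R$ so that the rare letters have total weight at least $\gamma n/8$ with probability at most $(\mu/2)^n$.

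Use \eqref{step1} with $\gamma'=\gamma/(8+8\log R)$. We are left with the part of $\mathcal E$ on which the non-frequent letters have total weight at most $\gamma n/4$. Call a block \emph{tame} if its non-frequent letters have total weight at most $\gamma m$. On this part of $\mathcal E$ at most $N/4$ blocks are not tame, so at least $N/2$ blocks from $J$ are tame.

\emph{Step 3: decomposition into clusters.} The \emph{skeleton} $\sigma$ of a block consists of the positions and the values of its non-frequent letters. For a block $w$ with skeleton $\sigma$ we have $\bar S(w)=v_\sigma+Y(w)$, where $Y(w)\in\mathcal Y_m$ is the contribution of the frequent letters. Given a tame skeleton, fill the other positions with independent letters. Let $f_\sigma(v)$ be the probability that they are all frequent, that the resulting block lies in $W$, and that $Y=v$.

If the letters of the skeleton of such a block are replaced by letters from $E_0$, the new block has $\Delta\le\eta m$, and its value of $\bar S$ depends only on $\sigma$ and $v$. Hence, by \eqref{atoms},
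\begin{equation}\label{f.bound}
p_0^{\gamma m}f_\sigma(v)\le\mu^me^{-4hm}.
\end{equation}
Go through the clusters of Lemma~\ref{lem.cluster} in a fixed order. Each time subtract from $f_\sigma$ the largest multiple of the indicator of the cluster which leaves the function non-negative. We obtain, measurably in $\sigma$,
$$
f_\sigma=f_\sigma^0+\sum_Fb_\sigma(F)\one_F,\qquad f^0_\sigma\ge0,\quad b_\sigma(F)\ge0.
$$
The support of $f_\sigma^0$ contains no cluster, so it has fewer than $e^{hm}$ points.

Give every tame block from $J$ which lies in $W$ a random label, independently for different blocks. If the block has skeleton $\sigma$ and $Y=v$, the label is a cluster $F\ni v$ with probability $b_\sigma(F)/f_\sigma(v)$, and it is $0$ otherwise. Given the skeleton and the label $F$, the vector $Y$ is uniform on $F$. By \eqref{gamma} and \eqref{f.bound}, a given block receives the label $0$ with probability at most $\mu^me^{-2hm}$.

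Therefore the event that all blocks from $J$ lie in $W$ and at least $N/4$ of them have label $0$ has probability at most $2^N\Pi e^{-hn/2}$. In the remaining case at least $N/4$ blocks are labelled by clusters. Condition on their skeletons and labels, and on all other blocks and their labels. By Lemma~\ref{lem.cluster}\,b), this case contributes at most $\Pi e^{-c_1n}$. This proves \eqref{goal}.\qed

\section{Trajectories close to the boundary}\label{s:boundary}
We realise the chain from all starting points at once, together with a majorant:
$$
Z_n^z:=A^nz+S(\xi_1,\dots,\xi_n),\qquad Y_n^y:=\rho^ny+\sum_{j=1}^n\rho^{n-j}|\xi_j|.
$$
Then $|Z_n^z|\le Y_n^y$ for $|z|\le y$, and all moments of $Y_n^y$ are bounded in $n$. Let $R\ge1$. If $Y_t^y>y+R/(1-\sqrt\rho)$, then $|\xi_j|>R\rho^{-(t-j)/2}$ for some $j\le t$. Hence
\begin{equation}\label{high}
\#\Bigl\{t\le n:Y_t^y>y+\frac R{1-\sqrt\rho}\Bigr\}\le C\sum_{j=1}^n(1+\log^+|\xi_j|)\one_{\{|\xi_j|>R\}},
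\end{equation}
where $C$ depends only on $\rho$.

Fix $x$, and let $\mathcal S$ be the support of the measure $\sum_{n\ge0}2^{-n}\PP_x(Z_n\in\cdot\,,T>n)$. Let $W_n(y)$ be the set of words of length $n$ for which there is a point $z\in\mathcal S$, called a witness, such that
$$
|z|\le y\quad\text{and}\quad Z_1^z,\dots,Z_n^z\in\mathcal S\cap\overline G .
$$
Define $W_n^\partial(y)$ in the same way, with the condition on $Z_n^z$ replaced by $\dist(Z_n^z,\partial G)\le\rho^{n/2}$. Both sets are closed. Put
$$
u_n(y):=\PP(W_n(y)),\qquad\bar\lambda:=\sup_y\limsup_{n\to\infty}u_n(y)^{1/n}.
$$
Clearly $\bar\lambda\ge\lambda(x)$. Equality is not obvious, because the witness may depend on the word. In this section and the next one we assume only that
\begin{equation}\label{standing}
\bar\lambda>\kappa.
\end{equation}

\begin{lemma}\label{lem.boundary}
For every $y$ we have $\limsup_n\PP(W_n^\partial(y))^{1/n}<\bar\lambda$.
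\end{lemma}
\begin{proof}
It suffices to treat the words for which $Z_n^z$ is within $\rho^{n/2}$ of one given hyperplane $\{\ell=b\}$. Let $c,K,m_0$ be the constants of Proposition~\ref{prop.LO} for this $\ell$ and for $\lambda=\bar\lambda$. Fix $\delta>0$ with $q\delta<1/2$ and $K\delta<\frac12\log(1/\rho)$.

Call $t$ high if $Y_t^y>y'$. By \eqref{mom}, \eqref{high} and the exponential Chebyshev inequality, we can choose $y'$ so that more than $c\delta n/2$ times $t\le n$ are high with probability at most $(\bar\lambda/2)^n$. On $W:=W_{qm}(y')$ we have $\Delta\le y'/(1-\rho)$. So we can fix $m\ge m_0$ for which $W$ satisfies the assumptions of the proposition. Put $N=\lfloor\delta n/m\rfloor$.

Consider a word in $W_n^\partial(y)$ with at most $c\delta n/2\le cmN$ high times. For some $u\in\{1,\dots,m\}$, at most $cN$ of the times $n-q(u+jm)$, $1\le j\le N$, are high. These times are the starting times of $N$ consecutive blocks of length $qm$, and a block lies in $W$ if its starting time is not high. The innovations before these blocks form a word in $W_{n-q(u+mN)}(y)$. Moreover, for large $n$,
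$$
|\ell(Z_n^0)-b|\le C(\rho^{n/2}+y\rho^n)\le e^{-KmN}.
$$
Condition on the innovations outside the $N$ blocks and apply \eqref{LO}. The words under consideration have probability at most
$$
\sum_{u=1}^m\PP\bigl(W_{n-q(u+mN)}(y)\bigr)\,\bar\lambda^{qmN}e^{-cmN}\le\bar\lambda^ne^{-c\delta n+o(n)}.\qedhere
$$
\end{proof}

Put $\Lambda(y):=(1+y)^\sigma$, where $\sigma$ is so large that $\rho^\sigma<\bar\lambda/4$. We have $\EE\Lambda(Y_1^y)/\Lambda(y)\to\rho^\sigma$ as $y\to\infty$. Thus every sufficiently large $M$ satisfies
\begin{align}
\EE\Lambda(Y_1^y)&\le\tfrac14\bar\lambda\Lambda(y)\quad\text{for }y>M,\label{drift.1}\\
\EE[\Lambda(Y_1^y);Y_1^y>M]&\le\tfrac14\bar\lambda\Lambda(y)\quad\text{for }y\ge0.\label{drift.2}
\end{align}
We fix such an $M$. By Lemma~\ref{lem.boundary} and H\"older's inequality there exists $\beta$ such that $\max\{\frac12,\rho\}\bar\lambda<\beta<\bar\lambda$ and
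\begin{equation}\label{summable}
\sum_{t\ge1}\beta^{-t}\,\EE\bigl[\Lambda(Y_t^M);W_t^\partial(M)\bigr]<\infty.
\end{equation}
The following Harnack inequality compares all witnesses with the single point $x$.

\begin{lemma}\label{lem.harnack}
For every $\theta\in[\beta,\bar\lambda]$ there exists $C$ such that, for all $n$ and $y$,
\begin{equation}\label{harnack}
u_n(y)\le C\Lambda(y)\,\theta^n\max_{0\le j\le n}\theta^{-j}\PP_x(T>j).
\end{equation}
In particular, $\lambda(x)=\bar\lambda$.
\end{lemma}
\begin{proof}
The number $\Gamma_n:=\max_{j\le n}\sup_y\theta^{-j}u_j(y)/\Lambda(y)$ is finite. For $y>M$ and $n\ge1$, \eqref{drift.1} gives
$$
u_n(y)\le\EE u_{n-1}(Y_1^y)\le\tfrac12\Lambda(y)\theta^n\Gamma_n.
$$
For $y\le M$ we have $u_n(y)\le u_n(M)$. Let $n\ge t_0$ and take a word in $W_n(M)$ with witness $z$. The words for which $\dist(Z_t^z,\partial G)\le\rho^{t/2}$ for some $t\in[t_0,n]$, or for which $Y_{t_0}^M>M_1$, have probability at most
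$$
\sum_{t=t_0}^n\EE\bigl[u_{n-t}(Y_t^M);W_t^\partial(M)\bigr]+\EE\bigl[u_{n-t_0}(Y_{t_0}^M);Y_{t_0}^M>M_1\bigr].
$$
By \eqref{summable} we can fix first $t_0$ and then $M_1$ so that this is at most $\frac12\theta^n\Gamma_n$.

Cover $\{z\in\mathcal S:|z|\le M_1\}$ by finitely many open balls $O_i$ of diameter $\rho^{t_0/2}$ with centres in $\mathcal S$. For each remaining word, $Z_{t_0}^z$ lies in some $O_i$, and for $t_0\le t\le n$ the closed ball of radius $\rho^{t/2}$ around $Z_t^z$ lies in $G$. Since $\rho^{t-t_0}\rho^{t_0/2}\le\rho^{t/2}$, the last $n-t_0$ innovations keep the chain in $G$ from \emph{every} starting point in $O_i$. So the remaining words have probability at most $\sum_i\inf_{z'\in O_i}\PP_{z'}(T>n-t_0)$. By the definition of $\mathcal S$, the killed chain started at $x$ visits each $O_i$ with positive probability. By the Markov property the last sum is at most $C\,\PP_x(T>n-t_0)$.

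Altogether $\Gamma_n\le\frac12\Gamma_n+C\max_{j\le n}\theta^{-j}\PP_x(T>j)$, which is \eqref{harnack}. If $\lambda(x)<\bar\lambda$, we could take $\theta$ strictly between these numbers, and \eqref{harnack} would give $\bar\lambda\le\theta$.
\end{proof}

\section{Quasi-compactness without smoothing}\label{s:qc}
We now write $\lambda$ for $\lambda(x)=\bar\lambda$. Let $\mathcal R\subset\mathcal S$ be a Borel set which contains $x$ and satisfies $\PP_z(Z_1\in G\setminus\mathcal R)=0$ for all $z\in\mathcal R$. One such set consists of all $z\in\mathcal S$ with $\PP_z(Z_n\notin\mathcal S,T>n)=0$ for every $n$. For functions on $\mathcal R$ define
$$
Qf(z):=\EE_z[f(Z_1);T>1].
$$
We abbreviate $\Lambda(|z|)$ to $\Lambda(z)$, and we put $\mathcal R_M:=\{z\in\mathcal R:|z|\le M\}$.

\subsection{A distance adapted to the killing}
The operator $Q$ does not preserve continuity. We therefore measure the distance between two points by the chance that their trajectories have different fates, in the spirit of the separation times of \cite{Young}. Let $T^z$ be the exit time of $(Z_n^z)$. For $z,z'\in\mathcal R$ put
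\begin{align*}
D(z,z'):={}&\sum_{t\ge0}\beta^{-t}\,\EE\bigl[|Z_t^z-Z_t^{z'}|;\ T^z\wedge T^{z'}>t\bigr]\\
&+\sum_{t\ge1}\beta^{-t}\,\EE\bigl[\Lambda(Z_t^z)\vee\Lambda(Z_t^{z'});\ T^z\wedge T^{z'}=t,\ T^z\ne T^{z'}\bigr].
\end{align*}
The value $+\infty$ is allowed. For a complex Borel function $f$ on $\mathcal R$ let $\|f\|$ be the infimum of all $C>0$ such that
$$
|f(z)|\le C\Lambda(z)\quad\text{and}\quad|f(z)-f(z')|\le CD(z,z')\qquad\text{for all }z,z'\in\mathcal R.
$$
The functions with $\|f\|<\infty$ form a Banach space $\mathcal B$. It contains the bounded Lipschitz functions, because $D(z,z')\ge|z-z'|$. We also put $|f|_M:=\sup_{\mathcal R_M}|f|$.

\begin{lemma}\label{lem.LY}
For all $f\in\mathcal B$,
\begin{equation}\label{LY}
\|Qf\|\le\beta\|f\|+|f|_M.
\end{equation}
The unit ball of $\mathcal B$ is totally bounded for the seminorm $|\cdot|_M$. If $z_*\in\mathcal R$, $|z_*|<M$ and $\PP(Z_t^{z_*}\in\partial G)=0$ for all $t\ge1$, then every $f\in\mathcal B$ is continuous at $z_*$.
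\end{lemma}
\begin{proof}
Let $\|f\|=1$. By \eqref{drift.2}, $|Qf|\le\frac\lambda4\Lambda+|f|_M$. Furthermore,
\begin{align*}
|Qf(z)-Qf(z')|\le{}&\EE\bigl[D(Z_1^z,Z_1^{z'});\ T^z\wedge T^{z'}>1\bigr]\\
&+\EE\bigl[\Lambda(Z_1^z)\vee\Lambda(Z_1^{z'});\ T^z\wedge T^{z'}=1,\ T^z\ne T^{z'}\bigr].
\end{align*}
By the Markov property the right hand side equals $\beta(D(z,z')-|z-z'|)$. This proves \eqref{LY}.

Let $z,z'\in\mathcal R_M$. The first series in $D(z,z')$ is at most $|z-z'|\sum_t(\rho/\beta)^tu_t(M)\le C|z-z'|$. On the $t$-th event of the second series, the segment from $Z_t^z$ to $Z_t^{z'}$ meets $\partial G$. Its length is at most $2M\rho^t$, so for large $t$ the first $t$ innovations almost surely form a word in $W_t^\partial(M)$. By \eqref{summable}, for every $\varepsilon>0$ there is $t_1$ such that
\begin{equation}\label{D.bound}
D(z,z')\le\varepsilon+C|z-z'|+\sum_{t=1}^{t_1}\beta^{-t}\,\EE\bigl[\Lambda(Y_t^M)\,|\one_G(Z_t^z)-\one_G(Z_t^{z'})|\bigr]
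\end{equation}
for all $z,z'\in\mathcal R_M$. The continuity at $z_*$ follows by dominated convergence.

For fixed $t$, $\ell$ and $b$, the events $\{\ell(Z_t^z)>b\}$ are totally ordered by inclusion as $z$ varies. So they form a totally bounded family in $L^1$ of the finite measure $\Lambda(Y_t^M)\,d\PP$. The same is true for $\{\ell(Z_t^z)\ge b\}$, and hence for the finite intersections $\{Z_t^z\in G\}$. By \eqref{D.bound}, $\mathcal R_M$ is a finite union of sets on each of which $D\le3\varepsilon$. Functions from the unit ball are bounded by $\Lambda(M)$ on $\mathcal R_M$ and oscillate by at most $3\varepsilon$ on each of these sets. This gives total boundedness.
\end{proof}

For a bounded set $U$ in a Banach space let $\alpha(U)$ be the infimum of all $\delta$ such that $U$ is a finite union of sets of diameter at most $\delta$. We use the following theorem in the way introduced by Hennion \cite{Hennion}.
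\vspace{6pt}\\
\textbf{Theorem A} (see \cite{Nussbaum}). \textit{Let $Q$ be a bounded operator on a complex Banach space with unit ball $U$. If $\alpha(Q^nU)\le C\beta^n$ for all $n$, then the spectrum of $Q$ outside the closed disc of radius $\beta$ consists of isolated eigenvalues whose spectral projections have finite rank.}
\vspace{6pt}

Every bounded subset $U$ of $\mathcal B$ can be cut into finitely many pieces of arbitrarily small $|\cdot|_M$-diameter. So \eqref{LY} gives $\alpha(QU)\le\beta\alpha(U)$, and Theorem A applies.

\subsection{Proof of Theorem~\ref{thm.main}}
The assumption $\lambda(x)>\kappa$ implies \eqref{standing}, and we use nothing else. By \eqref{drift.2}, $Q\Lambda\le\frac\lambda4\Lambda+\Lambda(M)Q\one_{\mathcal R_M}$. Hence
\begin{equation}\label{iterate}
Q^n\Lambda\le(\lambda/4)^n\Lambda+\Lambda(M)\sum_{j=1}^n(\lambda/4)^{n-j}Q^j\one_{\mathcal R_M}.
\end{equation}
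Put $\Psi_n:=\max_{j\le n}\lambda^{-j}\PP_x(T>j)$, so that $\Psi_n=e^{o(n)}$. Since $Q^j\one(z)\le u_j(|z|)$, Lemma~\ref{lem.harnack} and \eqref{iterate} give the first of the bounds
\begin{equation}\label{norm}
Q^n\Lambda\le C\lambda^n\Psi_n\Lambda,\qquad\|Q^n\|\le C\lambda^n\Psi_n.
\end{equation}
The second follows from the first by iterating \eqref{LY}. As $Q^n\one(x)=\PP_x(T>n)$, the spectral radius of $Q$ equals $\lambda$. By Theorem A there are a finite subset $\Omega$ of the unit circle and operators $R_{\omega,j}$ such that, in operator norm,
\begin{equation}\label{expansion}
\lambda^{-n}Q^n=\sum_{\omega\in\Omega}\sum_{j=0}^k\omega^nn^jR_{\omega,j}+O(e^{-\varepsilon n}).
\end{equation}
This proves \eqref{main.2}. We choose $k$ so that some $R_\omega:=R_{\omega,k}$ is non-zero, and we put $R_\omega=0$ for $\omega\notin\Omega$. Then $QR_\omega=\lambda\omega R_\omega$, and $R_\omega$ is the Ces\`aro limit of $n^{-k}(\lambda\omega)^{-n}Q^n$. In particular $|R_\omega g|\le R_1|g|$ for $g\in\mathcal B$.

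We claim that $\omega$ is a root of unity whenever $R_\omega\ne0$. Take $g$ with $f:=R_\omega g\ne0$, and put $h:=R_1|g|$. Then $Qh=\lambda h$ and $|f|\le h$. Let $\widehat\PP_z$ be the law of the Markov chain on $\{h>0\}$ with kernel $Q(z,dz')h(z')/(\lambda h(z))$. Under this law
\begin{equation}\label{mart}
\Phi_n:=\omega^{-n}f(Z_n)/h(Z_n)
\end{equation}
is a bounded martingale. Let $\Phi$ be its limit. For $j\ge1$ the function $\psi(w)=w^j|w|^{1-j}$, $\psi(0)=0$, is Lipschitz on $\mathbb C$. Hence $\psi\circ f\in\mathcal B$, and
$$
(\lambda\omega^j)^{-n}Q^n(\psi\circ f)(z)=h(z)\,\widehat\EE_z\psi(\Phi_n)\to h(z)\,\widehat\EE_z\psi(\Phi).
$$
Suppose that this limit vanishes for all $z$. By the Markov property, the conditional expectation of $\psi(\Phi)$ given $Z_0,\dots,Z_n$ is then zero for every $n$. So $\Phi=0$ almost surely and $f=0$, which is false. Thus the limit is non-zero for some $z$, and comparison with \eqref{expansion} gives $\omega^j\in\Omega$. Since $j$ is arbitrary and $\Omega$ is finite, the claim follows.

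Therefore $c_n:=\sum_\omega\omega^nR_\omega\one(x)$ is periodic, and
$$
\PP_x(T>n)=n^k\lambda^n\bigl(c_n+O(1/n)\bigr).
$$
Suppose that $c_n=0$ for all $n$. If $k=0$, then \eqref{expansion} gives $\lambda(x)<\lambda$. If $k\ge1$, then $\Psi_n=O(n^{k-1})$, and by \eqref{norm} all $R_\omega$ vanish. Both conclusions are false, so some $c_n$ is positive. Since $\PP_x(T>n)$ is non-increasing, $c_n\ge\lambda c_{n+1}$, and so all $c_n$ are positive. This proves \eqref{main.1}.

By \eqref{expansion}, $\EE_x[f(Z_n)\mid T>n]$ converges for every bounded Lipschitz $f$ along the residue classes modulo a common order of the $\omega$ with $R_\omega\ne0$. By \eqref{norm} and \eqref{main.1}, $\EE_x[\Lambda(Z_n)\mid T>n]$ is bounded. So the conditional laws are tight, and they converge weakly along these classes.\qed

\subsection{Proof of Theorem~\ref{thm.pure}}
We first show that the killed chain can be steered anywhere.

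\begin{lemma}\label{lem.access}
Let $I$ be as in Theorem~\ref{thm.pure}, and let the support of $\xi_1$ contain $\ZZ$. Let $O\subset I^p$ be non-empty and open in $\RR^p$, and let $y>0$. Then, for every sufficiently large $n$,
$$
\inf_{|z|\le y}\PP_z(Z_n\in O,\ T>n)>0.
$$
\end{lemma}
\begin{proof}
Consider the closure of the group generated by the vectors $A^je_1$, $j\ge0$. Its identity component is a linear subspace which is open in this closure, and so it contains $A^je_1$ for all large $j$. These vectors span $\RR^p$. So the group is dense, and $S(w)\in O$ for some word $w$ of integer innovations. Put zeros in front of $w$. For every large $n$ we obtain an integer word of length $n$ which sends the ball $\{|z|\le y\}$ into a compact subset of $O$.

It remains to lift $X_1,\dots,X_{n-p}$ above $r$. Let $\delta_t=1$ for $1\le t\le n-p$ and $\delta_t=0$ otherwise. Adding $L(\delta_t-\sum_ja_j\delta_{t-j})$ to the $t$-th innovation for each $t$ adds $L\delta_t$ to $X_t$, and it leaves $Z_n$ unchanged. By Dirichlet's theorem there are arbitrarily large integers $L$ for which all $La_j$ are arbitrarily close to integers. After rounding we get an integer word for which $X_1,\dots,X_n>r$ and $Z_n\in O$ whenever $|z|\le y$. By compactness the same is true on a neighbourhood of this word, and this neighbourhood has positive probability.
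\end{proof}

Iterating the lemma for a bounded set $O$ shows that $\lambda(x)>0$. So $\lambda(x)>\kappa=0$ for atomless innovations. The lemma also shows that $\mathcal S$ is the closure of $I^p$ for every $x\in I^p$. Hence $\bar\lambda$ does not depend on $x$, and \eqref{standing} holds. We can use the same $M$, $\beta$, $\mathcal R=I^p$ and $\mathcal B$ for all these starting points. By the previous subsection $V:=R_1\one$ is positive on $I^p$, since $V(x)$ is the mean of $(c_n)$. Moreover $QV=\lambda V$.

By Fubini's theorem, Lebesgue almost every $z_*$ satisfies $\PP(Z_t^{z_*}\in\partial G)=0$ for all $t$. Fix such a point in the interior of $I^p$. We may assume that $M$ was chosen larger than $|z_*|$. By Lemma~\ref{lem.LY}, $V$ is bounded away from zero near $z_*$. By Lemma~\ref{lem.access} and $Q^nV=\lambda^nV$, it is bounded away from zero on bounded sets. Thus $Q^j\one_{\mathcal R_M}\le C\lambda^jV$, and \eqref{iterate} gives
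\begin{equation}\label{bounded}
\lambda^{-n}Q^n\Lambda\le4^{-n}\Lambda+CV.
\end{equation}
In particular $k=0$.

Let $f\in\mathcal B$ satisfy $Qf=\lambda\omega f$ with $|\omega|=1$. By \eqref{bounded}, $|f|\le CV$. Consider the martingale \eqref{mart} with $h=V$, and put $\varphi=f(z_*)/V(z_*)$. By \eqref{drift.2},
$$
\widehat\PP_z(Z_1,\dots,Z_n\notin\mathcal R_M)\le C4^{-n}\Lambda(z)/V(z).
$$
So the transformed chain returns to $\mathcal R_M$ infinitely often. By Lemma~\ref{lem.access} it visits every neighbourhood of $z_*$ infinitely often. As $f/V$ is continuous at $z_*$, we get $|\Phi|=|\varphi|$ almost surely, for every starting point. Hence $f=0$ if $f(z_*)=0$, and the eigenspace has dimension at most one.

Let $f\ne0$, and start the chain at $z_*$. Then $\widehat\EE_{z_*}\Phi=\varphi$ forces $\Phi=\varphi$. So $f(Z_n)/V(Z_n)=\omega^n\varphi$ almost surely. For all large $n$ the point $Z_n$ lies in any given neighbourhood of $z_*$ with positive probability. Thus $\omega^n\to1$, that is, $\omega=1$. Now \eqref{expansion} and tightness give \eqref{pure}, where $\nu$ is the weak limit of the conditional laws.

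It remains to show that $\nu$ is quasistationary. We have $Q\Lambda^2\le\frac\lambda4\Lambda^2+C$, and so $Q^n\Lambda^2(x)\le C\lambda^n$. Apply the Markov property at time $n-t$, distinguish whether $|Z_{n-t}|\le y$ or not, and use \eqref{harnack} in the second case. This gives
$$
\lambda^{-n}\,\PP_x\bigl(T>n-1,\ \dist(Z_n,\partial G)<\rho^{t/2}\bigr)\le C\lambda^{-t}\,\PP(W_t^\partial(y))+C/\Lambda(y).
$$
The law of $Z_n$ given $T>n-1$ converges weakly to $\PP_\nu(Z_1\in\cdot)$. Let $n$, then $t$, then $y$ tend to infinity. By Lemma~\ref{lem.boundary} we get $\PP_\nu(Z_1\in\partial G)=0$. So the weak convergence persists after restriction to $G$, and $\PP_\nu(Z_1\in\cdot\,,T>1)=\lambda\nu$. Iterating this $p$ times shows that $\nu(I^p)=1$. Finally, $\lambda=\PP_\nu(T>1)<1$, because $\xi_1$ is unbounded from below.\qed

\section{Innovations with dominating atoms}\label{s:sharp}
We first show that the strict inequality in Theorem~\ref{thm.main} cannot be weakened. Then we show that, for generic coefficients and lattice innovations, it is necessary in Theorem~\ref{thm.pure}.

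\begin{proposition}\label{prop.examples}
\begin{itemize}
\item[a)] Let $X_n=\frac65X_{n-1}-\frac12X_{n-2}+\xi_n$, $\PP(\xi_1=\pm1)=\frac12$ and $I=(\frac43,\infty)$. For all $x$ in a punctured neighbourhood of $(\frac{10}3,\frac{10}3)$ we have $\lambda(x)=\kappa=\frac12$, and \eqref{main.1} fails.
\item[b)] Let $1=s_1\ge s_2\ge\dots$ tend to zero. There is a chain \eqref{VAR} in $\RR^2$ with bounded innovations and $\kappa=\frac12$ such that, for some $x$, $\PP_x(T>n)=2^{-n}s_n$ for all $n\ge1$. In particular, $\PP_x(T>n)^{1/n}$ need not converge when $\lambda(x)=\kappa$.
\end{itemize}
\end{proposition}
\begin{proof}
a) The zeros of $\chi$ are $2^{-1/2}e^{\pm i\phi}$ with $\cos2\phi=11/25$. So $\phi/\pi$ is irrational, $q=1$, and $\kappa\le\frac12$ as in Corollary~\ref{cor.Rad}. The word consisting of plus signs shows that $\kappa=\frac12$. Along this word $X_n=\frac{10}3+\delta_n$, where $\delta_n=b\,2^{-n/2}\cos(n\phi+\phi_0)$ with a small $b>0$. If the first minus sign occurs at time $n$, then $X_n=\frac43+\delta_n$ and $X_{n+1}\le\frac{14}{15}+\delta_{n+1}<\frac43$. Therefore
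$$
\PP_x(T>n)=2^{-n}\bigl(1+\one_{\{\cos(n\phi+\phi_0)>0\}}\bigr),
$$
and the second factor is not eventually periodic.

b) Let $\zeta\in(0,1]$ have a density and satisfy $\PP(\zeta\le2^{1-n})=s_n$. Let $\xi_1$ be equal to $(0,0)$ or to $(\zeta-1,1)$, with probability $\frac12$ each. Take $A=\operatorname{diag}(\frac12,\frac14)$, $G=\{0\le z_1\le z_2\le1\}$ and $x=(2,0)$. All atoms of both coordinates of $Z_n$ have mass $2^{-n}$, and the zero word has $\Delta=0$. So $\kappa=\frac12$. Survival requires that the first innovation is non-zero and that all later ones are zero. Then $Z_n=(2^{1-n}\zeta,4^{1-n})$, and $T>n$ if and only if $\zeta\le2^{1-n}$.
\end{proof}

\begin{proposition}\label{prop.necessary}
Consider \eqref{ARp} with $I=[r,\infty)$, $q=1$ and at least one transcendental coefficient. Let $\xi_1$ have support $\ZZ$ and satisfy \eqref{mom}. Then the conclusion of Theorem~\ref{thm.pure} holds if and only if $\lambda(x)>\kappa$ for some $x\in I^p$.
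\end{proposition}
\begin{proof}
Only necessity has to be shown. Assume that the conclusion holds and that $\kappa\ge\lambda$. Put $\pi(j)=\PP(\xi_1=j)$. Different integer words of the same length lead to different points. So, along a sequence of lengths $n$, there are words $w$ with $\Delta(w)=o(n)$ and $\prod_t\pi(w_t)\ge\lambda^ne^{-o(n)}$.

By \eqref{mom}, $\log(1/\pi(j))/\log|j|\to\infty$ as $|j|\to\infty$. Together with \eqref{high}, this shows that the empirical distributions of the shifts of these words and of their trajectories are tight. Any limit is the law of a stationary sequence $(z_t,w_t)$ with $z_t=Az_{t-1}+w_te_1\in I^p$. By upper semicontinuity it satisfies $\EE\log(\pi(w_1)/\lambda)\ge0$. Pass to an ergodic component with the same properties.

We claim that there are a realisation and a number $y$ such that
\begin{equation}\label{returns}
|z_n|\le y\quad\text{and}\quad\pi(w_1)\cdots\pi(w_n)\ge\lambda^n/2\qquad\text{for infinitely many }n.
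\end{equation}
If the mean is positive, this follows from the ergodic theorem. If it is zero, we use Atkinson's theorem \cite{Atkinson}. It states that, for an integrable function of mean zero, almost every point of a set of positive measure returns to this set infinitely often with ergodic sums in any given neighbourhood of zero.

Choose an integer $j$ so large that both innovations $j$ and $j+1$ lead from every $z$ with $|z|\le y$ into $G$. For each $n$ from \eqref{returns}, consider the event that the chain started at $z_0$ follows $w_1,\dots,w_n$ and then uses an innovation from $\{j,j+1\}\setminus\{w_{n+1}\}$. These events are disjoint. Since $V$ is bounded away from zero on bounded sets, each of them contributes at least a fixed positive amount to $\lim_N\lambda^{-N}\PP_{z_0}(T>N)$. So $V(z_0)=\infty$, a contradiction.
\end{proof}

\section{Discussion}\label{s:dis}
The proof has two parts, which use the model in different ways.
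\begin{itemize}
\item Once the boundary estimate of Lemma~\ref{lem.boundary} is known, Theorem~\ref{thm.main} follows from contraction, the drift inequalities and the total boundedness of the survival events. The boundary estimate supplies both the compactness, which in \cite{HKW} comes from a density, and the comparison of starting points, which there comes from monotonicity.
\item The boundary estimate itself uses linearity, through the sumset bound \eqref{count}. That bound forces a positive part of the randomness of a block of length $m$ into a window of $O(m)$ logarithmic scales. We never need to know where this window lies, and this is why no Diophantine condition appears.
\end{itemize}

The method has limits. It gives no formula for $\lambda$ or $V$, in contrast to \cite{VW}, and the constants in the error terms are not effective. We assume all moments on both sides, whereas in the monotone setting of \cite{HKW} a small moment of $\xi_1^-$ suffices. The number $\kappa$ is easy to bound from above, but it may be hard to compute when trajectories can coincide.

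Finally, we prove nothing positive for $\lambda(x)\le\kappa$. In this regime the decay may still be purely exponential, as it is for $\pm1$ innovations with $p=1$, $0<a_1<1/2$ and $I=[0,\infty)$, see \cite{VW}. Proposition~\ref{prop.examples}\,b) shows that no general description is possible. It remains open which behaviour can occur there for finitely supported innovations.

\end{document}
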